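\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\title{Ordering Reidemeister moves at polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a link diagram of size $n$ can be turned into another by $M$ Reidemeister moves, then this can be done by $O(M(n+M)^2)$ moves which are sorted by type. The previous bound was a tower of exponentials. We also show that sorting can increase the number of moves quadratically.
\end{abstract}

\maketitle

Reidemeister's theorem \cite{RM} reduces the equivalence of links to three local changes of diagram. The move $\Omega_1$ creates or removes a kink, $\Omega_2$ creates or removes a bigon, and $\Omega_3$ passes a strand across a crossing. We mark a move with $\uparrow$ or $\downarrow$ according as it adds or removes crossings. The theorem says nothing about how many moves are needed, or about the order in which they come.

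Both matters have been taken up since. Hass and Lagarias \cite{HL} bounded the number of moves for the unknot, Coward and Lackenby \cite{CL} did so for all links, and Lackenby \cite{La} has recently given a polynomial bound for each fixed link type. Trace \cite{Tr} determined when $\Omega_1$ moves can be avoided. Coward \cite{Co} proved that any two diagrams of a link are joined by a \emph{sorted} sequence, meaning one that consists of four blocks of moves, of types $\Omega_1\up$, $\Omega_2\up$, $\Omega_3$ and $\Omega_2\dn$ in that order. (For orderings of $\Omega_1$ and $\Omega_3$ moves see Sasaki \cite{Sa}.) The price of sorting was estimated by Gold \cite{Go}. For two diagrams which are $M$ moves apart his bound is $\exp^{(K)}(K)$, where $K=6^{M+1}M$ and $\exp^{(K)}$ is the $K$th iterate of $x\mapsto 2^x$, and he allows a fifth block of $\Omega_1\dn$ moves. If no $\Omega_1$ moves occur, his bound is $\exp^{(2M)}(6M)$.

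Here we show that the price is polynomial. The \emph{size} of a diagram is its number of crossings plus its number of link components.

\begin{thm}\label{thm:1}
There is a constant $C$ with the following property. If a diagram $D_1$ of size $n$ can be turned into $D_2$ by $M$ Reidemeister moves, then it can be turned into $D_2$ by a sorted sequence of length at most
\[
\min\{\,CM(n+M)^2,\ C^M\,\}.
\]

Furthermore, suppose that the given sequence has no $\Omega_1$ moves and passes only through diagrams of size at most $c$. Then there is a sorted sequence of length at most $CMc^2$, with no $\Omega_1$ moves and with exactly as many $\Omega_3$ moves as the given one.
\end{thm}

Together with \cite[Theorem 1.1]{La}, this shows that any two diagrams of a fixed link are joined by a sorted sequence whose length is polynomial in their numbers of crossings. In the other direction, no linear bound is possible.

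\begin{thm}\label{thm:2}
There is a constant $\delta>0$ such that, for infinitely many $M$, there are link diagrams $D_1$ and $D_2$ of size at most $4M$ which are joined by at most $M$ moves of type $\Omega_2$, but by no sorted sequence of length less than $\delta M^2$.
\end{thm}

So for diagrams of size $O(M)$ the worst case has order between $M^2$ and $M^3$. We have not been able to close this gap.

Throughout, diagrams are oriented, lie in $\mathbb{R}^2$ and need not be connected. They are considered up to isotopy, or equivalently up to orientation preserving homeomorphism of the plane. A \emph{bounded number} is one bounded by an absolute constant. A \emph{box} is a rectangle which meets the diagram in a braid with at most three strands and at most three crossings. The braid runs from one side of the box to the opposite side, called the \emph{front}; the orientations of its strands play no part. Every $\Omega_2$ or $\Omega_3$ move can be viewed as a change of the braid word in a box. A \emph{layer} is a set, possibly empty, of such moves in disjoint boxes.

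A \emph{row} is a sequence of consecutive kinks on a strand $A$. We draw a row horizontally, with all local maxima of the height at one level, all crossings at a lower level and all local minima at a still lower one. Each kink occupies its own vertical strip, and each strip shows one of finitely many pictures. A \emph{slide} moves the row past an adjacent crossing of $A$ with a strand $B$. To perform it, let $A$ arrive from above at one end of the row and leave downwards at the other, and lay $B$ horizontally above the row. Lowering $B$ past the three levels gives three layers, of types $\Omega_2\up$, $\Omega_3$ and $\Omega_2\dn$.

We first dispose of the $\Omega_1$ moves. For a diagram in which some disjoint rows have been marked, a \emph{step} is one of the following: an $\Omega_2$ or $\Omega_3$ move away from the marked rows; a slide of a marked row; dividing a marked row into two; or unmarking a row which consists of one kink. The next proposition carries kinks back to the start, as in \cite{Go}, but keeps them in rows.

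\begin{prop}\label{prop:1}
Suppose that $D_1$ can be turned into $D_2$ by $M$ Reidemeister moves. Then we may add at most $M$ kinks to $D_1$, grouped into marked rows, so that the resulting diagram $D_1'$ can be turned into $D_2$ by $O(M)$ steps.
\end{prop}

\begin{proof}
Two consecutive kinks of opposite signs, on opposite sides of a strand, can be cancelled by a bounded number of $\Omega_2$ and $\Omega_3$ moves. This is the Whitney trick; see \cite{Tr}. So each $\Omega_1\dn$ move may be replaced by an $\Omega_1\up$ move and such a cancellation. We obtain a sequence $D_1=E_0,\dots,E_t=D_2$ with $t=O(M)$, with at most $M$ moves of type $\Omega_1\up$ and none of type $\Omega_1\dn$.

Now work backwards from $E_t$. Suppose that we have reached $E_{i+1}$ with at most one marked row added to each edge. The move from $E_i$ to $E_{i+1}$ takes place in a disc, which contains at most three whole edges of $E_{i+1}$. A row on one of these edges leaves the disc after one slide, and all other rows leave it by isotopy. Once the disc is clear, undo the move if it has type $\Omega_2$ or $\Omega_3$, and mark its kink if it has type $\Omega_1\up$. Then join up rows which lie on the same edge of $E_i$. Read forwards, this is a bounded number of steps. On reaching $E_0$ we have $D_1'$.
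\end{proof}

Our strategy is to follow the given steps while only ever making $\Omega_2\up$ moves, and to leave all other moves until the end. As with Coward's tails \cite{Co}, new fingers pass over whatever is waiting to be removed. The difficulty is that there is more and more to pass over. We therefore make, at every step, a fresh copy of the current diagram in a small unused disc, and seal off everything else. The copy comes from the familiar device of bracketing the word $ww^{-1}w$ in two ways. To keep track of all this, fix a starting diagram $D_0$.

\begin{dfn}\label{def:record}
A \emph{record} of a diagram $D$ consists of a diagram $X$, a closed subset $Z$ of the plane which is a subsurface, and finitely many disjoint rectangles, each meeting $Z$ exactly in its two short sides. We call $Z$ the \emph{sealed region} and the rectangles \emph{bands}, and we write $Y$ for the union of $Z$ and the bands. We require the following.
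\begin{enumerate}
\item $X$ is obtained from $D_0$ by $\Omega_2\up$ moves. Their number is the \emph{cost} of the record.
\item $X$ and $D$ agree outside $Y$. The diagram $D$ meets each band in disjoint arcs joining its long sides, called \emph{rungs}. The diagram $X$ meets it in these rungs and in two parallel strands which run from one short side to the other, under the rungs.
\item Working inside $Y$, we can turn $X$ into $D$ by $\Omega_3$ moves followed by $\Omega_2\dn$ moves. This remains true, with the same number of $\Omega_3$ moves, if the same extra rungs are added to the two tangles $X\cap Y$ and $D\cap Y$.
\end{enumerate}
\end{dfn}

Thus a record of $D$ gives a sorted sequence from $D_0$ to $D$. The diagram $D_0$ has the \emph{empty record}, with $X=D_0$ and $Y=\emptyset$. The cost of an operation on records is the amount by which it increases the cost.

\begin{lem}\label{lem:1}
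Given a record of $D$, each of the following operations yields a record of the resulting diagram.
\begin{enumerate}
\item[(a)] An isotopy or an $\Omega_2\up$ move outside $Y$. This costs $0$ or $1$.
\item[(b)] Pushing an arc of $D$ across a band, so as to create two rungs. This costs $2$.
\item[(c)] Enlarging $Z$ to a subsurface $Z'$ whose boundary crosses the bands parallel to the rungs, and then making $\Omega_3$ moves in $Z'\setminus Y$ followed by $\Omega_2\dn$ moves in $Z'$. This costs nothing, and adds these $\Omega_3$ moves to those of the record.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b) make the same change in $X$, passing over the two strands of the band in case (b). Inside $Y$ this at most adds rungs, so condition (3) persists.

For (c) keep $X$, and take as bands the parts of the old bands outside $Z'$. Extra rungs in these are extra rungs in the old bands, and they miss $Z'$. So the moves provided by (3), followed by the new moves, turn $X$ into the new diagram. The new $\Omega_3$ moves take place outside $Y$, and so they may be made first.
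\end{proof}

No later finger may enter the sealed region. The next lemma frees an arc from it, in exchange for one band.

\begin{lem}\label{lem:2}
Given a record of $D$, let $a$ be a component of $D\cap Z$ which is an arc without crossings. Suppose that $a$ cuts off from $Z$ a compact disc $E$ whose interior misses $D$, and that $j$ ends of bands lie on $\partial E$. Then at cost $2j$ we may change the record of $D$ as follows:
\begin{enumerate}
\item A neighbourhood of $E$ is removed from $Z$, and the $j$ ends are extended through $E$, crossing $a$ once each.
\item A small disc centred on $a$ is added to $Z$, and is joined to the rest of $Z$ by a new band without rungs.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ and $y$ be the endpoints of $a$, and let $s=\partial E\cap\partial Z$. Just outside $Z$, push a finger from the strand at $x$, parallel to $s$ and across the $j$ bands, until its tip is next to the strand at $y$. By Lemma \ref{lem:1} this costs $2j$.

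The strand now runs along the outer side of the finger, round the tip, back along the inner side, along $a$, and out past the tip. The inner side and $a$ therefore enclose a disc which contains $E$ and has no part of the diagram in its interior. This disc is open only along the narrow channel between the tip and the strand at $y$. We regard it as a second finger, with the channel as its neck.

Enlarge $Z$ by a collar along $s$ which takes in the inner side of the first finger but not the outer side. Make the channel, with the two strands that bound it, into a band, and add to $Z$ a small disc at its mouth. Withdrawing the second finger into this small disc is an isotopy inside the new $Y$. If extra rungs are laid over the new band, the withdrawal takes one $\Omega_2\dn$ move for each of them. Hence we have a record of the diagram in which the second finger has been withdrawn. This diagram is isotopic to $D$, with the outer side of the first finger in the role of $a$. Carrying $X$ and $Y$ along by the isotopy gives the record described.
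\end{proof}

\begin{dfn}\label{def:frame}
A \emph{frame} for $D$ is an embedded tree $\Gamma$, transverse to $D$ and meeting every link component, together with disjoint boxes which contain all the crossings. Each box must meet a thin regular neighbourhood $\nu$ of $\Gamma$ precisely in its front. The \emph{width} of the frame is $k=|\Gamma\cap D|$.

The union $U$ of $\nu$ and the boxes is a disc whose boundary meets $D$ in $2k$ points. Outside $U$ the diagram consists of $k$ disjoint arcs. These cut the complement of $U$ into \emph{cells}, each of which is a disc, except for one which is a disc punctured at infinity.
\end{dfn}

A frame has at most $2k$ boxes, and it remains a frame after a layer of moves in its boxes. We can now describe the copying operation.

\begin{lem}\label{lem:3}
Suppose that we are given a record of $D$ and a frame of width $k$ whose tree $\Gamma$ misses $Z$ and crosses the bands parallel to the rungs. Suppose that each embedded path in $\Gamma$ crosses bands at most $b$ times. Let $D'$ be obtained from $D$ by a layer of moves in the boxes. Then at cost at most $2bk+6k$ we obtain a record of $D'$ which has no bands, and whose sealed region is the closure of the complement of $U$. The record gains one $\Omega_3$ move for each $\Omega_3$ move in the layer.
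\end{lem}

\begin{proof}
Choose a root $o\in\Gamma\setminus(Y\cup D)$. Shrink $\nu$ to a small disc $V$ around $o$, disjoint from $Y$, by retracting the branches of $\Gamma$ one at a time. Apply this isotopy to $D$, but not to $Y$. The strand through a point $x\in\Gamma\cap D$ is drawn out into a finger along the path from $x$ to $o$. These fingers only ever advance, so we use only operations (a) and (b) of Lemma \ref{lem:1}, at cost at most $2bk$. The boxes are stretched until their fronts lie on $\partial V$.

Consider a box which contains the word $w$ in $D$ and the word $v$ in $D'$. Just inside $V$, insert $v^{-1}v$ on the strands leaving its front. This takes at most three $\Omega_2\up$ moves. Having done this for every box, choose a smaller disc $V'\subset V$ which contains each $v$ and misses each $v^{-1}$. Enlarge the sealed region to the closure of the complement of $V'$.

Each stretched box now extends to a rectangle, outside $V'$, which meets the diagram in the braid $wv^{-1}$. If $w$ and $v$ differ by an $\Omega_3$ move, change $v^{-1}$ into $w^{-1}$ by an $\Omega_3$ move. This takes place in $V$, and so outside the old $Y$. In all cases the word in the rectangle now reduces freely to the empty word, that is, by $\Omega_2\dn$ moves. By Lemma \ref{lem:1}(c) we have a record of the resulting diagram. Up to isotopy this diagram is $D'$, with $V'$ in the position of $U$.
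\end{proof}

\begin{dfn}\label{def:adapted}
A record is \emph{adapted} to a frame of width $k$ if $Y$ misses $U$ and has the following form. The sealed region consists of a neighbourhood of infinity and a small disc on each of the $k$ arcs outside $U$. There are $k$ bands, joining these discs to the neighbourhood of infinity, and each band passes through each cell at most once.

The \emph{toll} of a path, relative to a frame, is the number of arcs in which it meets the cells. A second frame for the same diagram is \emph{$m$--close} to the first if every embedded path in its tree has toll at most $m$. We say \emph{close} when $m$ is bounded.
\end{dfn}

Note that running along $\Gamma$ adds nothing to the toll. Note also that an adapted record has only $k$ bands, however great its cost.

\begin{prop}\label{prop:2}
Suppose that $D$ has a record adapted to a frame $\Gamma$. Let $\Gamma'$ be a frame which is $m$--close to $\Gamma$, and let both have width at most $k$. Let $D'$ be obtained from $D$ by a layer of moves in the boxes of $\Gamma'$. Then at cost $O((m+1)k^2)$ we obtain a record of $D'$ adapted to $\Gamma'$, which has gained one $\Omega_3$ move for each $\Omega_3$ move in the layer. The same holds, with any $\Gamma'$ of width at most $k$ and with $m=0$, if the given record is empty.
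\end{prop}

\begin{proof}
We first put the bands in good position. View a cell of $\Gamma$ as a round disc, with infinity as a marked point if the cell is unbounded. The tree $\Gamma'$ meets it in a forest. The sets of boundary points belonging to different components of this forest have disjoint convex hulls. We may therefore choose the identification with a round disc so that each component consists of straight segments, joined together inside a tiny disc. After applying to $X$ and $Y$ a homeomorphism of the cell which fixes its boundary, we may also take the bands in the cell to be thin straight segments, and the parts of $Z$ in it to be tiny. This does not alter $D$. In general position, $\Gamma'$ now misses $Z$, and an arc of $\Gamma'$ within one cell crosses each band at most twice.

So Lemma \ref{lem:3} applies to $\Gamma'$ with $b=2mk$. The resulting sealed region meets $D'$ in at most $k$ disjoint arcs, each of which cuts off a compact disc from it. Apply Lemma \ref{lem:2} to these arcs in turn, always taking a smallest remaining disc. Each application costs at most $2k$. The band created at an arc is afterwards extended through the cells which separate that arc from infinity, once through each. The final record is therefore adapted to $\Gamma'$.
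\end{proof}

It remains to find frames of linear width, each close to the one before. We build them from spanning trees, which need change only a little when the diagram changes a little.

\begin{dfn}\label{def:plan}
A \emph{plan} for $D$ is a finite set of disjoint discs, called \emph{rooms}, which contain all the crossings. Their boundaries, the \emph{walls}, meet every link component, and each wall crosses $D$ between two and six times. A room is either \emph{small}, holding a tangle with at most three crossings, or \emph{long}. A long room is a rectangle holding a row, or a row and the strand $B$ at some stage of a slide.

Each room is furnished with disjoint boxes which contain its crossings, and with disjoint arcs called \emph{teeth}. Each box has one tooth, which starts on the wall and ends by running along the front of the box. Boxes and teeth are drawn from a fixed finite stock of patterns. In a long room this is done strip by strip, and the teeth start on the top wall.

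Regard the rooms as the vertices of a plane graph $G$, whose edges are the arcs of $D$ between them. A \emph{standard frame} for the plan has the given boxes, and its tree is the union of the following:
\begin{enumerate}
\item[(i)] the teeth, and the walls with one short gap cut in each;
\item[(ii)] for each edge of a maximal forest $F$ of $G$, an arc which runs close beside that edge from wall to wall;
\item[(iii)] for each face $f$ of $G$ with disconnected boundary, a tree $S_f$ in $f$ which meets each boundary component in a single leaf, lying on a wall.
\end{enumerate}
For the other faces put $S_f=\emptyset$.
\end{dfn}

This union is a tree because the incidence graph between the faces and the components of a plane graph is a tree. Its width is at most a constant times the number of rooms and teeth. Cutting a face $f$ along $S_f$ leaves a disc, possibly punctured at infinity. Finally, only a bounded number of arcs of the tree leave any one room.

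\begin{lem}\label{lem:4}
Let $\Gamma$ be a standard frame for a plan of $D$. Form a new plan by discarding a bounded number of rooms and adding a bounded number of new ones. Suppose that:
\begin{enumerate}
\item Each new wall and each new tooth crosses $D$, $\Gamma$ and the sides of the old boxes a bounded number of times.
\item All but a bounded number of the boxes and teeth of the discarded rooms lie in the new rooms.
\end{enumerate}
Then the new plan has a standard frame which is close to $\Gamma$.
\end{lem}

\begin{proof}
The new graph $G'$ shares with $G$ all but a bounded number of vertices, edges and faces. Extend the shared edges of $F$ to a maximal forest of $G'$. Since the numbers of vertices and of components have changed by bounded amounts, this adds a bounded number of edges. Keep the arcs of type (ii) beside the shared edges of $F$. Each added edge is made of a bounded number of subarcs of edges of $G$ and arcs in discarded rooms. By (1) and (2), an arc drawn sufficiently close beside it has bounded toll.

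Keep the tree $S_f$ in each shared face, and let $f'$ be one of the other faces of $G'$. Ignore the thin regions between edges and arcs of type (ii). Only a bounded number of faces $f$ of $G$ meet $f'$, and each of these becomes a single disc when cut along $S_f$. So by (1) and (2), $\Gamma$ and the sides of the old boxes cut $f'$ into a bounded number of pieces. Choose a spanning tree of the adjacency graph of these pieces, and for each of its edges mark a point on the common boundary of the two pieces. Mark also one point on a wall in each boundary component of $f'$. Join the marked points of each piece by a tree in that piece. The union serves as $S_{f'}$, if one is needed. An embedded path in it visits each piece at most once, and so has bounded toll.

An embedded path in the new tree uses at most two teeth, and meets each wall, each arc of type (ii) and each tree of type (iii) in a connected set. Apart from teeth, all but a bounded number of these parts belong to $\Gamma$. Hence the path has bounded toll.
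\end{proof}

The $\Omega_2\up$ moves need extra care when the diagram is disconnected. Such a move is made along an arc $\alpha$ in a face $f$, and its result is unchanged if we alter $\alpha$ by a homeomorphism of $f$ which fixes the boundary. By the classification of surfaces there are two cases.
\begin{enumerate}
\item[(A)] The ends of $\alpha$ lie on different boundary components of $f$. Then any arc with the same ends will do.
\item[(B)] The arc $\alpha$ cuts off a compact part of $f$, bounded by $\alpha$, an arc $I$ of $\partial f$ and a union $\mathcal B$ of other boundary components. Then we may take for $\alpha$ the frontier of a regular neighbourhood of $I\cup S\cup\mathcal B$. Here $S$ is any tree in $f$ which meets $\partial f$ in just one leaf on $I$ and one leaf on each component of $\mathcal B$.
\end{enumerate}

\begin{lem}\label{lem:5}
Let $\Gamma$ be a standard frame, and consider an $\Omega_2\up$ move along an arc $\alpha$ in a face $f$ of $G$. After passing at most twice to a close standard frame for the same plan, we may choose $\alpha$ to cross the tree a bounded number of times.
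\end{lem}

\begin{proof}
We can always keep $\alpha$ clear of the arcs of type (ii), except near its two ends, so only $S_f$ matters. In case (A) draw $\alpha$ in the disc $f\setminus S_f$. In case (B) with $\mathcal B$ empty draw it beside $I$, where it crosses $S_f$ at most once.

Otherwise, first replace $S_f$ by a star drawn in the disc $f\setminus S_f$. The complement of this star is again a disc. In it draw a second star, with one leg to each component of $\mathcal B$ and one connecting leg to the centre of the first star. Delete the legs of the first star which end on $\mathcal B$, and take the result as the new $S_f$. At each of these two changes the added star lies in a single cell, so each frame is close to the one before.

Let $S$ consist of the second star without its connecting leg, together with an arc in $f\setminus S_f$ joining it to $I$. The arc given by (B) crosses $S_f$ once on the connecting leg, and once more if a leaf of $S_f$ lies on $I$.
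\end{proof}

\begin{prop}\label{prop:3}
A sequence of $t$ steps through diagrams of size at most $c$ can be carried out by $O(t)$ layers, each made in the boxes of a frame of width $O(c)$, so that each frame is close to the one before. The layers contain only the moves of the given steps.
\end{prop}

\begin{proof}
Between steps we use a plan with a small room at each unmarked crossing, a long room for each marked row, and a small room on each component without crossings. Start with any standard frame. For each step we make a bounded number of changes of plan, and obtain the frames from Lemma \ref{lem:4}. The layer is empty unless we say otherwise. All the plans have $O(c)$ rooms and teeth, so the widths are $O(c)$.

For an $\Omega_2\dn$ or $\Omega_3$ move, replace the rooms at the corners of the bigon or triangle by a thin neighbourhood of their union with that face. For an $\Omega_2\up$ move, apply Lemma \ref{lem:5} and add a thin neighbourhood of $\alpha$ as a room. Furnish the new room with one box, and make the move there. Then return to a plan of the usual form by changing a bounded number of small rooms. To unmark a kink, replace its room by a small room at its crossing. In each of these changes the diagram and the old frame have bounded complexity in the rooms concerned, so the hypotheses of Lemma \ref{lem:4} can be met.

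To divide a row, replace its room by two rooms whose top and bottom walls run just outside the old ones, and which are separated between two strips. The new walls meet only a bounded number of old teeth. Each new tooth stays within a bounded number of strips, so Lemma \ref{lem:4} applies.

For a slide, take as the new room a thin neighbourhood of the room of the row, the room of the crossing and the edge between them. Lay $B$ above the top wall of the old long room by an isotopy of the new room, carrying the old frame along. Only a bounded number of arcs of the old tree are dragged along the row with $B$. So the old frame has bounded complexity in each strip, and Lemma \ref{lem:4} applies again. For each of the three layers, furnish the room with boxes for the moves of that layer and for the remaining crossings, enlarging the room slightly each time. Since the pictures repeat from strip to strip, each new tooth meets the previous frame a bounded number of times. After the third layer, furnish the room once more, with boxes at the crossings only, so that the teeth of the kinks stay above $B$. Finally replace it by a small room at the crossing of $A$ with $B$ and a long room for the row. The top wall of the latter runs just outside the old top wall, and its bottom wall runs just above $B$. It misses the old teeth of the kinks, so Lemma \ref{lem:4} applies once more.
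\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:1}]
We begin with the second part. Take $D_0=D_1$ with its empty record, and regard the given moves as steps. Apply Proposition \ref{prop:2} to each of the $O(M)$ frames from Proposition \ref{prop:3}. We obtain a record of $D_2$ of cost $O(Mc^2)$, with as many $\Omega_3$ moves as the given sequence. This gives a sorted sequence. Counting crossings shows that its numbers of $\Omega_2\dn$ and $\Omega_2\up$ moves differ by at most $M$, so its length is $O(Mc^2)$.

In general, take $D_0$ to be the diagram $D_1'$ of Proposition \ref{prop:1}. There are $O(M)$ steps, through diagrams of size $n+O(M)$, and each involves at most $M$ moves of type $\Omega_3$. The same argument gives a sorted sequence from $D_1'$ to $D_2$ with no $\Omega_1$ moves and of length $O(M(n+M)^2)$. We precede it by the $\Omega_1\up$ moves from $D_1$ to $D_1'$.

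For the bound $C^M$ we follow the same steps without using frames. Call a record \emph{tidy} if each component of $Z$ is a disc which meets the diagram in at most one arc, free of crossings. The rungs cut the bands into \emph{segments}; let $\kappa$ be their number. We claim that a step can be made at cost $O(\kappa+M)$, leaving a tidy record with $O(\kappa+M)$ segments. This suffices, since we start with $\kappa=0$ and make $O(M)$ steps. Observe that a curve which runs close beside some edges of the diagram, skirting the discs of $Z$, crosses bands at most once for each end of a segment that it passes.

For an $\Omega_2\up$ move in a face $f$, the segments cut the connected set $f\setminus Z$ into regions. Using a spanning tree of their adjacency graph, we can join any finite set of points of $\partial f\setminus Y$ by a tree in $f\setminus Z$ which crosses each segment at most once. So in both cases (A) and (B) we may choose $\alpha$ to miss $Z$ and to cross bands at most $4\kappa$ times. Push a finger along it, using Lemma \ref{lem:1}.

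For an $\Omega_2\dn$ or $\Omega_3$ move, choose a box whose boundary runs close around the bigon or triangle, and let $j\le2\kappa$ be the number of times that this boundary crosses bands. For an $\Omega_2\dn$ move, add the box to $Z$ and make the move. For an $\Omega_3$ move, follow the proof of Lemma \ref{lem:3} with $\Gamma$ an arc along the front of the box, but add to $Z$ only the rectangle containing $wv^{-1}$. Either way the new component of $Z$ is a disc which carries $O(j)$ ends of bands and meets the diagram in two or three parallel arcs. Apply Lemma \ref{lem:2} to all but one of these arcs. The record is then tidy. All this happens close to the box, costs $O(j+1)$ and creates $O(j+1)$ segments.

For a slide, push $B$ close along the row, crossing bands at most $2\kappa$ times, and make the moves of the first layer outside $Y$. Treat the $O(M)$ boxes of the other two layers as above. Within a layer the boxes are disjoint, so their numbers $j$ add up to at most twice the number of segments. The remaining steps do not change the diagram. This proves the claim.
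\end{proof}

For the lower bound we use two results from graph theory. The first is due to Dujmovi\'c, Sidiropoulos and Wood \cite[Theorem 3]{DSW}, building on Bourgain and Yehudayoff \cite{BY}. There is an $\epsilon\in(0,1]$ such that, for infinitely many $r$, there is a bipartite graph $H$ on the vertices $1,\dots,2r$, with parts $P$ and $Q$ of size $r$, which has the following properties:
\begin{enumerate}
\item Every $S\subset P$ with $|S|\le r/2$ has at least $(1+\epsilon)|S|$ neighbours.
\item The edges of $H$ fall into three matchings, none of which contains edges $ij$ and $i'j'$ with $i<i'<j<j'$.
\end{enumerate}
The second is the separator theorem of Lipton and Tarjan \cite{LT}. From a planar graph with $N$ vertices, carrying non-negative weights, one can delete at most $\sqrt{8N}$ vertices so that the rest fall into two sets with no edge between them, each having at most two thirds of the total weight. The use of separators to bound numbers of crossings from below goes back to Leighton \cite{Le}.

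\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $H$ as above and put $M=3r$. Draw a horizontal chain of circles $K_1,\dots,K_{2r}$, each clasping the next with linking number $\pm1$, and tie a small trefoil in $K_1$. For each edge $ij$ of the first matching, push a finger from $K_i$ over $K_j$, running above the chain. Do the same below the chain for the second matching. By (2) these fingers can be drawn disjointly, so each takes one $\Omega_2\up$ move. Call the result $D_1$. Form $D_2$ from the chain in the same way, using only the third matching. The two diagrams have size at most $10r+1\le4M$, and are joined by at most $M$ moves of type $\Omega_2$.

Consider a sorted sequence from $D_1$ to $D_2$. It preserves linking numbers and knot types, so it carries each $K_i$ to $K_i$. Let $X$ be the diagram just before the block of $\Omega_3$ moves, and let $N$ be its number of crossings. Two components which cross in $D_1$ also cross in $X$. So do two components which cross in $D_2$, because $\Omega_3$ moves preserve the number of crossings between each pair of components. Hence $K_i$ crosses $K_j$ in $X$ for every edge $ij$ of $H$.

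View $X$ as a planar graph, and for each $i\in P$ add weight $1$ to one crossing on $K_i$. Apply the separator theorem, and then apply it again to the heavier of the two sets. After deleting at most $2\sqrt{8N}$ crossings, the rest fall into three sets $V_1,V_2,V_3$ with no edges between them, each of weight at most $r/2$. Let $T$ be the set of $i$ for which $K_i$ passes through a deleted crossing, so that $|T|\le4\sqrt{8N}$. Every other component has all its crossings in a single $V_s$. Let $P_s\subset P$ and $Q_s\subset Q$ index these components. Then $|P_s|\le r/2$, and the neighbours of $P_s$ lie in $Q_s\cup T$. Summing (1) over $s$ gives
\[
(1+\epsilon)(r-|T|)\le r+3|T|.
\]
Hence $|T|\ge\epsilon r/5$, and so $N\ge\epsilon^2r^2/3200$. A move adds at most two crossings, so the sequence has length at least $(N-4M)/2$. For large $r$ this is at least $\delta M^2$.
\end{proof}

We finish with two questions. The first is whether $O((n+M)^2)$ sorted moves always suffice, which by Theorem \ref{thm:2} would be optimal. The second is whether there is a bound which is polynomial in $M$ alone. Our construction copies every crossing at every step, so it answers neither. Any such bound must use the fact that the diagrams lie in the plane. Indeed, take a small circle on a torus, and let $D_a$ be obtained from it by one $\Omega_2\up$ move along an arc which closes up to a curve in the primitive homology class $a$. Any two diagrams $D_a$ and $D_b$, considered up to isotopy, are at most two moves apart. But $\Omega_3$ moves preserve the homology classes of the two loops at each crossing. So a sorted sequence from $D_a$ to $D_b$ passes through a diagram containing loops in both classes, and its length tends to infinity with the intersection number $|a\cdot b|$.

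\begin{thebibliography}{99}

\bibitem{BY} J. Bourgain and A. Yehudayoff, \emph{Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders}, Geom. Funct. Anal. 23 (2013), 1--41.

\bibitem{Co} A. Coward, \emph{Ordering the Reidemeister moves of a classical knot}, Algebr. Geom. Topol. 6 (2006), 659--671.

\bibitem{CL} A. Coward and M. Lackenby, \emph{An upper bound on Reidemeister moves}, Amer. J. Math. 136 (2014), 1023--1066.

\bibitem{DSW} V. Dujmovi\'c, A. Sidiropoulos and D. R. Wood, \emph{Layouts of expander graphs}, Chicago J. Theoret. Comput. Sci. (2016); arXiv:1501.05020.

\bibitem{Go} J. Gold, \emph{A bound for orderings of Reidemeister moves}, Algebr. Geom. Topol. 13 (2013), 3099--3110; arXiv:1111.7000.

\bibitem{HL} J. Hass and J. C. Lagarias, \emph{The number of Reidemeister moves needed for unknotting}, J. Amer. Math. Soc. 14 (2001), 399--428.

\bibitem{La} M. Lackenby, \emph{A polynomial upper bound on Reidemeister moves for each link type}, arXiv:2602.09923.

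\bibitem{Le} F. T. Leighton, \emph{New lower bound techniques for VLSI}, Math. Systems Theory 17 (1984), 47--70.

\bibitem{LT} R. J. Lipton and R. E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. 36 (1979), 177--189.

\bibitem{RM} K. Reidemeister, \emph{Elementare Begr\"undung der Knotentheorie}, Abh. Math. Sem. Univ. Hamburg 5 (1927), 24--32.

\bibitem{Sa} K. Sasaki, \emph{On ordered sequences for link diagrams with respect to Reidemeister moves I and III}, arXiv:2205.06490.

\bibitem{Tr} B. Trace, \emph{On the Reidemeister moves of a classical knot}, Proc. Amer. Math. Soc. 89 (1983), 722--724.

\end{thebibliography}

\end{document}
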